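\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title{Randomly weighted minimum arborescences\\ with arbitrary random cost constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each edge of the complete digraph $\vec K_n$ receives an independent copy of a random vector consisting of a weight and $r$ costs. We seek the lightest spanning arborescence that meets a budget for each cost. For independent powers of uniform variables we find the asymptotic optimum for all positive exponents, every fixed $r$ and all budgets. For an arbitrary joint distribution we give a necessary and sufficient condition for a law of large numbers, and we identify the limit. Both results rest on a comparison that holds for every distribution: forbidding cycles raises the weight and the costs by a factor of only $1+O((r+1)/n)$ in probability. This order is best possible.
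\end{abstract}

\section{Introduction}

Let $X=(X^0,\dots,X^r)=(W,C^1,\dots,C^r)$ be a random vector in $[0,\infty)^d$, where $d=r+1$. Every edge $e$ of $\vec K_n$ receives an independent copy $X_e=(W_e,C_e)$, called its \emph{label}. Here $W_e$ is the weight and $C_e$ is the vector of costs. For a set $A$ of edges put $X(A)=(W(A),C(A))=\sum_{e\in A}X_e$. Inequalities between vectors are coordinatewise. Let $\cA$ be the set of spanning arborescences, with any root. We direct edges towards the root; reversing all edges gives the other convention. For a vector $c=c(n)$ of positive budgets, the problem is
\begin{equation}\label{prob}
\text{minimise } W(A)\text{ over } A\in\cA\text{ with } C(A)\le c .
\end{equation}
Its value is $W^*_{arb}=W^*_{arb}(c)$, taken to be $\infty$ if there is no solution.

Frieze and Tkocz \cite{FT} studied \eqref{prob} with one cost, independent of the weight. When both are copies of a uniform $[0,1]$ variable $U$, they found the asymptotic value for $1\ll c\ll n$, for $c=\alpha n$ with $\alpha\neq 1/2$, and for constant $c\ne1$. For copies of $U^s$ with $s<1$ they covered $n^{1-s}\log n\ll c\ll n/\log n$. They left open the remaining budgets, correlation between weight and cost, and several constraints. This paper settles all three questions.

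Several independent costs have been considered for other structures. Frieze, Pegden, Sorkin and Tkocz \cite{FPST} estimate the optimum within a constant factor for paths, matchings and Hamilton cycles. Frieze and Tkocz \cite{FT2} give asymptotically optimal algorithms for spanning trees, without determining the value. For arborescences with no constraint, limit laws are due to Hansen \cite{Han} and, for a prescribed root, to Bagchi, de la Fuente and Krishnan \cite{BFK}.

We write $A_n\approx B_n$ for $A_n=(1+o(1))B_n$, and w.h.p.\ means with probability tending to $1$. Let $\Delta=\{\la\in[0,1]^d:\sum_{i=0}^r\la_i=1\}$. The number $r$ is fixed unless we say otherwise.

We start with independent coordinates. Fix $s_0,\dots,s_r>0$ and put $a_i=1/s_i$ and $a=\sum_ia_i$. For $\beta\in[0,1]^d$, $\la\ge0$ and $t>0$ let
\[
V(t;\la,\beta)=\int_{\{y:\ \la\cdot y\le t,\ 0\le y_i\le 1/\beta_i\ \forall i\}}\ \prod_{i=0}^r a_iy_i^{a_i-1}\dd y\ \in(0,\infty],
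\]
where $1/0=\infty$. When $\min_i\beta_i=0$, put
\[
g(\theta,\beta)=\max_{\la\in\Delta}\int_0^\infty e^{-\theta V(t;\la,\beta)}\dd t,
\]
and let $\Theta(\beta)$ be the unique $\theta>0$ with $g(\theta,\beta)=1$. Lemma \ref{lem:g} justifies this definition and shows that
\begin{equation}\label{Theta0}
\Theta(0)=\Gamma(1+1/a)^a\,\Gamma(1+a)\prod_{i=0}^r\frac{(a_i/a)^{a_i}}{\Gamma(1+a_i)}.
\end{equation}

\begin{theorem}\label{thm:powers}
Let $r\ge1$ and let the $X^i$ be independent, with $X^i$ distributed as $U^{s_i}$. Suppose that $0<c_i\le n$ and $c/n\to\gamma\in[0,1]^r$, and put $q=n\prod_{i=1}^r(c_i/n)^{a_i}$. Then w.h.p.:
\begin{description}
\item[Case 1:] If $q\to\infty$, then
\[
W^*_{arb}\approx n\left(\frac{\Theta(0,\gamma)}{q}\right)^{s_0}.
\]
\item[Case 2:] Let $q\to\alpha\in[0,\infty)$.
\begin{enumerate}[(i)]
\item If $\alpha<\Theta(1,\gamma)$, then \eqref{prob} is infeasible.
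\item If $\alpha>\Theta(1,\gamma)$, then $W^*_{arb}\approx x^*n$, where $x^*$ is the only root in $(0,1)$ of $\alpha x^{a_0}=\Theta(x,\gamma)$.
\item If $\alpha=\Theta(1,\gamma)$, then either \eqref{prob} is infeasible or $W^*_{arb}\approx n/(1+s_0)$.
\end{enumerate}
\end{description}
\end{theorem}

Budgets above $n$ may be lowered to $n$. Every sequence of budgets then has a subsequence falling under one of these cases, so no range is left out. For $r=1$ and $s_0=s_1=s$ we get
\[
W^*_{arb}\approx\Gamma(1+s/2)^2\left(\frac{\Gamma(1+2/s)}{\Gamma(1+1/s)^2}\right)^{s}\frac{n^{2-s}}{4c}\qquad\text{whenever } n^{1-s}\ll c\ll n .
\]
This is the formula of \cite{FT}, now for all $s>0$ and without the logarithms. For uniform variables and any $r$, Case 1 with $\gamma=0$ reads $W^*_{arb}\approx \Gamma(1+1/d)^d\,d!\,d^{-d}\,n^r/(c_1\cdots c_r)$.

Next we allow any dependence between the coordinates. Let $X_j=(W_j,C_j)$, $1\le j\le n-1$, be independent copies of $X$, and define
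\[
\Phi_n(c)=\sup_{\la\in[0,\infty)^r}\Big\{n\,\E\min_{j}(W_j+\la\cdot C_j)-\la\cdot c\Big\}.
\]

\begin{theorem}\label{thm:dep}
Let $X$ have a fixed distribution such that, for each $i$, $\E X^i<\infty$ and $\P(X^i\le t)=O(t)$ as $t\to0$. For every sequence of budgets and every fixed $\e\in(0,1)$, w.h.p.
\[
(1-\e)\Phi_n((1+\e)c)\le W^*_{arb}(c)\le(1+\e)\Phi_n((1-\e)c).
\]
\end{theorem}

The hypothesis concerns only the marginals, and it includes $U^s$ for all $s\le1$. The function $\Phi_n$ is convex and nonincreasing. So if $\Phi_n(c)<\infty$ and $\Phi_n((1-\delta)c)=O(\Phi_n(c))$ for some fixed $\delta>0$, then $W^*_{arb}\approx\Phi_n(c)$ w.h.p.

For some distributions the optimum is not concentrated at all (Section \ref{sec:ex}). To say exactly when it is, we treat weight and costs alike. For $b\in(0,\infty)^d$ let
\[
\tau(b)=\min_{A\in\cA}\max_i\frac{X^i(A)}{b_i},
\]
so that $W^*_{arb}(c)\le w$ if and only if $\tau(w,c)\le1$. Let
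\[
Z(\la)=\min_j\sum_{i=0}^r\frac{\la_iX^i_j}{b_i},\qquad \kappa(b)=\max_{\la\in\Delta}\,n\,\E\min\{1,Z(\la)\}.
\]

\begin{theorem}\label{thm:iff}
Let the distribution of $X$ and the vector $b$ depend on $n$ in any way. Consider the condition
\begin{equation}\label{small}
n\,\P(X\le\delta b)-\log n\to\infty\quad\text{for every fixed }\delta>0.
\end{equation}
\begin{enumerate}[(a)]
\item If \eqref{small} holds, then w.h.p.\ $\tau(b)=\kappa(b)+o(1+\kappa(b))$.
\item If $\tau(b)\le t$ w.h.p.\ for some constant $t$, then \eqref{small} holds.
\end{enumerate}
Thus $\tau(b)\to1$ in probability if and only if \eqref{small} holds and $\kappa(b)\to1$. Part (a) remains true for $d=o(n/\log n)$ if $\delta b$ is replaced by $\delta b/(d\log 2d)$ in \eqref{small}.
\end{theorem}

The last theorem underlies the other three. A \emph{mapping} consists of a root and one edge leaving each other vertex. Cycles are allowed. Let $W^*_{map}(c)\le W^*_{arb}(c)$ be the value of \eqref{prob} with mappings in place of arborescences.

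The labels can be generated in two stages. First each vertex receives a \emph{row} of $n-1$ independent copies of $X$. Then each row is assigned to the edges leaving its vertex by an independent uniformly random bijection. A mapping is \emph{blind} if its root, and the label it uses in each row, are chosen before the second stage. An optimal mapping can always be chosen in this way.

\begin{theorem}\label{thm:comp}
For every $\eta>0$ there is $K$ with the following property. Let $n\ge2$ and $d\ge 1$ satisfy $n\ge Kd\log n$, let $X$ have any distribution on $[0,\infty)^d$, and let $F$ be a blind mapping. With probability at least $1-\eta$ there is an arborescence $A$, with the same root as $F$, such that
\begin{equation}\label{comp}
X(A)\le\left(1+\frac{Kd}{n}\right)X(F).
\end{equation}
In particular, for each $c$, with probability at least $1-\eta$,
\[
W^*_{arb}\big((1+Kd/n)c\big)\le(1+Kd/n)\,W^*_{map}(c).
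\]
\end{theorem}

The order $d/n$ in \eqref{comp} is best possible throughout this range of $d$ (Section \ref{sec:ex}). For comparison, \cite{BFK} treats $d=1$ and densities that are positive and continuous at $0$, and shows that the loss is negligible on the scale $n^{-1/2}$.

\section{Outline of the argument}

As in \cite{Han,FT}, we solve the problem for mappings and then remove the cycles. For mappings the vertices interact only through the budgets, and Lagrangean duality gives the value. Similar arguments were used for random knapsack problems by Meanti et al.\ \cite{MRSV}, and were combined with uniform laws of large numbers by van de Geer and Stougie \cite{GS}.

Most of the work is in Theorem \ref{thm:comp}. A blind mapping has about $\frac12\log n$ cycles, and one edge of each must change. For fixed $d$ we can afford only $O(1)$ average labels, so nearly all these changes must cancel. We must also keep the root, since all of its own edges may be very expensive. Following \cite{BFK}, we attach a large subtree to the root before breaking the long cycles. Here that step is repeated on $O(\log\log n)$ scales. The steps are:
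\begin{enumerate}
\item Show that, for any linear score, most rows contain many cheap labels.
\item Discretise the labels, and find frequent exchanges whose effects almost cancel.
\item Find a near optimal mapping by duality.
\item Turn it into an arborescence, using cheap labels for $O(d)$ changes and cancelling exchanges for the rest.
\item Evaluate the dual in the settings of Theorems \ref{thm:powers} and \ref{thm:dep}.
\end{enumerate}

\section{Auxiliary results}

Throughout, $m=n-1$ and $\1=(1,\dots,1)$.

\subsection{Properties of the functions $g$ and $\Theta$}

Let $a_*=\min_ia_i$. For $\la\in\Delta$ the region defining $V$ contains the box $\prod_i[0,\min\{t,1/\beta_i\}]$. Hence
\begin{equation}\label{Vlow}
V(t;\la,\beta)\ge\prod_i\min\{t,1/\beta_i\}^{a_i}\ge\min\{t^a,t^{a_*}\}\qquad\text{if } t\le\max_i1/\beta_i .
\end{equation}
Also,
\begin{equation}\label{Vcont}
V(t;\cdot,\cdot):\Delta\times[0,1]^d\to(0,\infty]\quad\text{is continuous.}
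\end{equation}
Indeed, along a sequence tending to $(\la,\beta)$ the indicators of the regions converge almost everywhere. If $\la_i=\beta_i=0$ for some $i$, then $V(t;\la,\beta)=\infty$ and Fatou's lemma applies. Otherwise the regions eventually lie in a fixed bounded set, and dominated convergence applies.

\begin{lemma}\label{lem:g}
Let $\min_i\beta_i=0$. The maximum defining $g$ is attained, and $g(\cdot,\beta)$ is continuous and decreases strictly from $\infty$ to $0$. Moreover $g(\theta,\beta)\ge g(\theta,0)=(\Theta(0)/\theta)^{1/a}$, with $\Theta(0)$ given by \eqref{Theta0}.
\end{lemma}

\begin{proof}
By \eqref{Vlow} and \eqref{Vcont}, the integral defining $g$ is finite and continuous in $\la$, and it tends to $0$ uniformly as $\theta\to\infty$. Dirichlet's integral gives
\[
V(t;\la,\beta)\le V(t;\la,0)=\frac{t^a}{\Gamma(1+a)}\prod_i\frac{\Gamma(1+a_i)}{\la_i^{a_i}}.
\]
The right side is smallest at $\la_i=a_i/a$, and integrating gives the last claim. Finally $g(\cdot,\beta)$ is positive, convex and tends to $0$, so it is continuous and strictly decreasing.
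\end{proof}

\subsection{Expectation}

For any distribution and any $b$, put $M=\min_j\max_iX^i_j/b_i$. Then $Z(\la)\le M$ for $\la\in\Delta$. Since $\P(M>\delta)=(1-\P(X\le\delta b))^{m}$, condition \eqref{small} is equivalent to
\begin{equation}\label{small2}
n\,\P(M>\delta)\to0\quad\text{for every fixed }\delta>0 .
\end{equation}

\begin{lemma}\label{lem:exp}
Let $X$ be as in Theorem \ref{thm:powers}. Let $b=n\beta^{(n)}$, where $\beta^{(n)}\in(0,1]^d$, $\beta^{(n)}\to\beta$ and $\theta_n:=n\prod_i(\beta^{(n)}_i)^{a_i}\to\theta\in(0,\infty)$. Then \eqref{small} holds and $\kappa(b)\to g(\theta,\beta)$.
\end{lemma}

\begin{proof}
The vector $(nX^i/b_i)_i$ has density $(\theta_n/n)\prod_ia_iy_i^{a_i-1}$ on $\prod_i[0,1/\beta^{(n)}_i]$. So $nM\le\max_i1/\beta_i^{(n)}$, and the second inequality of \eqref{Vlow} gives
\[
\P(nZ(\la)>t)\le\P(nM>t)\le\exp(-\theta_nt^{a_*}/2)\qquad(t\ge1).
\]
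This proves \eqref{small2}. If $\la^{(n)}\to\la$ in $\Delta$, then by \eqref{Vcont} and dominated convergence,
\[
n\E\min\{1,Z(\la^{(n)})\}=\int_0^n\Big(1-\frac{\theta_n}{n}V(t;\la^{(n)},\beta^{(n)})\Big)^{m}\dd t\to\int_0^\infty e^{-\theta V(t;\la,\beta)}\dd t .
\]
As $\Delta$ is compact, the maxima converge too.
\end{proof}

\subsection{Concentration}

In the rest of this section the distribution of $X$ is arbitrary, $d$ may depend on $n$, and all estimates are uniform in both.

We use the Vapnik--Chervonenkis inequality \cite[Theorem 12.5]{DGL}. Let $\mathcal E$ be a family of properties of a row which picks out at most $S$ different subsets of any $n$ rows. Let $\P_n(E)$ be the fraction of our $n$ rows that have property $E$, and let $\P(E)$ be its probability for a new independent row. Then
\begin{equation}\label{VC}
\P\Big(\sup_{E\in\mathcal E}|\P_n(E)-\P(E)|>\e\Big)\le8Se^{-n\e^2/32}.
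\end{equation}

Given the rows, a \emph{selection} consists of a root $\rho$, a label $x_v$ from each row $v\ne\rho$, and a vector $b\in(0,\infty)^d$ with $\sum_vx_v\le b$. When discussing a selection we always multiply coordinate $i$ of every label by $n/b_i$. Thus
\begin{equation}\label{norm}
\sum_{v\ne\rho}x_v\le n\1 .
\end{equation}

\begin{lemma}\label{lem:cheap}
For every integer $L\ge1$ and every $\delta>0$ there are $T,K_1$ such that, if $n\ge K_1d\log n$, the following holds with probability $1-O(n^{-2})$. For every selection and every $\la\in\Delta$, all but at most $\delta n$ rows contain more than $L$ labels $y$ with $\la\cdot y\le T$.
\end{lemma}

\begin{proof}
Consider the properties ``no label lies in $B$'' and ``at most $L$ labels lie in $B$'', where $B$ is a half-space. Half-spaces pick out at most $(n^2+1)^{d+1}$ subsets of $n^2$ points, so we may take $S=n^{5d}$. Apply \eqref{VC} with $\e=15\sqrt{d\log n/n}$. Given $T$, choose $K_1$ so large that $\e\le 1/T$, $n\ge T$ and $m>L$.

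Fix a selection and $\la$, and let $B=\{y:\la\cdot y\le T\}$. By \eqref{norm}, at most $1+n/T$ rows miss $B$. So a new row misses $B$ with probability at most $3/T$. Split this row into $L+1$ blocks, each of length at least $m/(2L+2)$. If at most $L$ labels lie in $B$, then some block misses $B$. The fraction of our rows with at most $L$ labels in $B$ is therefore at most
\[
(L+1)(3/T)^{1/(2L+2)}+1/T,
\]
which is at most $\delta$ for large $T$.
\end{proof}

\subsection{Discretisation}

Fix a selection and an integer $k\ge400$. A \emph{cell} is a cube $Q+[0,1/k)^d$ with $Q\in k^{-1}\mathbb Z_{\ge0}^d$ and $\|Q\|_1\le k^2d$. We identify the cell with its corner $Q$. The number of cells is
\[
N=\binom{k^3d+d}{d}\le\big(e(k^3+1)\big)^d\le k^{4d}.
\]
A row $v\ne\rho$ \emph{offers} $(Q,Q')$ if $x_v$ lies in $Q$ and another label of the row lies in $Q'$. We write $Q\to Q'$, and call this an \emph{arrow}, if at least $nk^{-10d}$ rows offer $(Q,Q')$.

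\begin{lemma}\label{lem:exch}
W.h.p.\ the following holds for every selection and every integer $k\ge400$ with $k^d\le n^{1/1000}$. There is a set $\cV_k$ of vectors of the form
\[
(Q_1'-Q_1)+(Q_2'-Q_2),\qquad Q_1\to Q_1',\quad Q_2\to Q_2',
\]
each of $\ell_1$ norm at most $32d$, whose convex hull contains a point $w\le(2/k)\1$.
\end{lemma}

\begin{proof}
Given any relation $\to$ on the cells, call a label in a row \emph{dominant} if it lies in a cell $Q$, and $Q\to Q'$ whenever another label of that row lies in a cell $Q'$.

Consider the properties ``some dominant label lies in a cell of $\cS$'', where $k$, $b$, the relation and the set $\cS$ of cells all vary. For a given $k$, as $b_i$ varies, coordinate $i$ of a label crosses at most $k^3d+1$ cell boundaries. So the labels of $n$ rows can be placed in cells in at most $n^{3d}$ ways. We may assume $d\le\log n$, since otherwise there is no admissible $k$. Also $N^2\le n^{0.008}$. For large $n$ we may therefore take $S=\exp(n^{0.01})$ in \eqref{VC}. Hence w.h.p.\ all these properties satisfy $|\P_n(E)-\P(E)|\le n^{-1/3}$. Assume this, and fix a selection and $k$.

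If $Q\to Q'\to Q$ for some cells, possibly equal, take $\cV_k=\{0\}$. So suppose that
\begin{equation}\label{asym}
Q\to Q'\quad\text{implies}\quad Q'\not\to Q .
\end{equation}
Call $Q$ \emph{small} if $\|Q\|_1\le8d$. Let $\cV_k$ consist of the vectors $2(Q'-Q)$ for the arrows between small cells. Suppose that this set does not have the required property. By separation there is then $\la\in\Delta$ with $\la\cdot(Q'-Q)>1/k$ for every arrow $Q\to Q'$ between small cells. Let $\cS$ be the set of small cells with $\la\cdot Q<8$. Divide it into $8k$ classes according to $\lfloor k\la\cdot Q\rfloor$. There is no arrow within a class.

By \eqref{norm}, at most $n/k^2$ selected labels lie in no cell. At most $N^2nk^{-10d}\le n/k^2$ rows offer a pair that is not an arrow. In every other row $v\neq\rho$ the selected label is dominant. Again by \eqref{norm}, at most $n/4$ selected labels have $\|x_v\|_1>8d$ or $\la\cdot x_v\ge8$. It follows that, for a new row,
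\begin{equation}\label{dom}
\P(\text{no dominant label})\le3/k^2,\qquad \P(\text{a dominant label lies in }\cS)\ge1/2 .
\end{equation}

We show that these bounds are incompatible. For a class $I$, let $p_I$ be the probability that the first label of the new row is dominant and lies in $I$. Then $\sum_Ip_I\ge1/(2m)$. For distinct positions $i,j$, let $E_{ij}$ be the event that labels $i$ and $j$ lie in the same class, and that label $i$ is dominant once label $j$ is deleted. Label $j$ is independent of the others, so
\[
\P(E_{ij})\ge\sum_Ip_I^2\ge\frac1{32km^2}.
\]
On $E_{ij}$ the whole row has no dominant label. Labels $i$ and $j$ are excluded because they share a class, and every other label is excluded by \eqref{asym}.

At most two of these events occur together. To see this, suppose that $E_{ij}$ and $E_{i'j'}$ occur. If $i'\notin\{i,j\}$, there is an arrow from the cell of $i$ to that of $i'$. Then \eqref{asym} forces $j'=i$, and this arrow lies within a class, which is impossible. So $i'\in\{i,j\}$. Since $i$ and $j$ share a class, $j'$ must be the other member of $\{i,j\}$. Consequently
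\[
\P(\text{no dominant label})\ge\frac{m(m-1)}{64km^2}\ge\frac1{128k}.
\]
This contradicts \eqref{dom}, as $k\ge400$.
\end{proof}

\subsection{Balancing vectors}

The first lemma is the diagonal case of the barrier argument of Batson, Spielman and Srivastava \cite{BSS}. The second is a form of the Beck--Fiala theorem \cite{BF}. We include the short proofs.

\begin{lemma}\label{lem:barrier}
Let $T>0$. Suppose that vectors $y_1,y_2,\ldots\in[0,\infty)^d$ arrive one at a time, and that before each arrival we may choose $\la\in\Delta$ and demand $\la\cdot y\le T$. Then we can ensure that $y_1+\dots+y_p\le8T(d+p)\1$ for every $p$.
\end{lemma}

\begin{proof}
After $p$ steps let $u_i=8T(d+p)-\sum_{j\le p}y_j^i$. We maintain $u_i>0$ and $\sum_i1/u_i\le1/(8T)$, which hold for $p=0$. Let $\la$ be the average of the two probability vectors proportional to $(u_i^{-1})$ and $(u_i^{-2})$. The next vector $y$ then satisfies
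\[
\sum_iy^i/u_i\le1/4,\qquad \sum_iy^i/u_i^2\le2T\sum_i1/u_i^2 .
\]
Since $u_i\ge8T$, the new value $u_i'=u_i+8T-y^i$ lies in $[u_i/2,2u_i]$. Therefore
\[
\sum_i\Big(\frac1{u_i'}-\frac1{u_i}\Big)=\sum_i\frac{y^i-8T}{u_iu_i'}\le\sum_i\frac{2y^i-4T}{u_i^2}\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:BF}
For $1\le j\le p$ let $w_j$ lie in the convex hull of a finite set $\mathcal U_j$ of vectors of $\ell_1$ norm at most $B$. There are $z_j\in\mathcal U_j$ with $\|\sum_j(z_j-w_j)\|_\infty\le2B$.
\end{lemma}

\begin{proof}
Write each $w_j$ as a convex combination, and call a coefficient \emph{floating} if it lies in $(0,1)$. Suppose that $\phi>0$ coefficients float. They belong to at most $\phi/2$ of the sets. Call coordinate $i$ \emph{heavy} if $\sum|z^i|>2B$, where the sum is over the vectors with floating coefficients. Fewer than $\phi/2$ coordinates are heavy.

So we can move the floating coefficients along a line that preserves their sum within each set and every heavy coordinate of the total. Move until one of them reaches $0$ or $1$, and repeat. A coordinate of the total is unchanged while it is heavy, and afterwards it changes by at most $2B$.
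\end{proof}

\subsection{Cycles}

Fix $\rho$, and for each $v\ne\rho$ choose $f(v)$ independently and uniformly from $[n]\setminus\{v\}$. The path of $u$ is $u,f(u),f(f(u)),\dots$, stopped at $\rho$. Let $D(v)$ be the set of vertices whose path contains $v$. A cycle is \emph{long} if its length is at least $n^{0.45}$, and \emph{short} otherwise. Let $R^*$ be the set of vertices whose path ends at $\rho$ or in a long cycle.

\begin{lemma}\label{lem:cyc}
\begin{enumerate}[(a)]
\item The expected number of cycles of length $\ell$ is at most $1/\ell$.
\item W.h.p.\ $o(n)$ vertices lie on cycles, and $|R^*|=n-o(n)$.
\item There is an absolute constant $\zeta\in(0,1/2)$ with the following property. For $1\le h\le n^{0.6}$, with probability $1-O(n^{-0.1})$, at least $2\zeta n/\sqrt h$ vertices $v\ne\rho$ lie on no cycle and satisfy $h\le|D(v)|<2h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are at most $m^\ell/\ell$ possible cycles, each present with probability $m^{-\ell}$.

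(b) The path of a given vertex starts with $i$ distinct vertices with probability at most $\exp(-(i-1)(i-2)/2m)$. These bounds sum to $O(\sqrt n)$. The next step returns to the start with probability at most $1/m$, and closes a short cycle with probability at most $n^{0.45}/m$. Markov's inequality gives both claims.

(c) Let $N_j$ count the vertices $v\ne\rho$ on no cycle with $|D(v)|=j$. For such a vertex, $D(v)$ spans a tree rooted at $v$, the vertex $f(v)$ lies outside $D(v)$, and no edge enters $D(v)$. Two such sets of the same size are disjoint. By Cayley's formula,
\begin{align*}
\E N_j&=\binom mj\,j^{j-1}(n-j)\,\frac{(m-j)^{m-j}}{m^m},\\
\E N_j(N_j-1)&=\frac{m!}{j!^2(m-2j)!}\,j^{2j-2}(n-2j)^2\,\frac{(m-2j)^{m-2j}}{m^m}.
\end{align*}
Put $t_j=j^{j-1}e^{-j}/j!$, which has order $j^{-3/2}$. For $j\le2n^{0.6}$, Stirling's formula shows that these expressions are $nt_j(1+O(j/n))$ and $n^2t_j^2(1+O(j/n))$. So $N_j$ has standard deviation $O(n^{-0.05})\E N_j$. By the triangle inequality in $L^2$, the same relative bound holds for $\sum_{h\le j<2h}N_j$. This sum has mean of order $n/\sqrt h$, and Chebyshev's inequality finishes the proof.
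\end{proof}

\section{Proofs of Theorems \ref{thm:powers} and \ref{thm:comp}}

\subsection{A near optimal mapping}

Define $\tau_{map}(b)$ like $\tau(b)$, with mappings in place of arborescences.

\begin{lemma}\label{lem:map}
Let $d=d(n)$ be arbitrary, and suppose that \eqref{small} holds with $\delta b/(d\log2d)$ in place of $\delta b$. Then w.h.p.\ $\tau_{map}(b)=\kappa+o(1+\kappa)$, where $\kappa=\kappa(b)$.
\end{lemma}

\begin{proof}
Scale the coordinates so that $b=\1$. As in \eqref{small2}, we can let $\xi\to0$ so slowly that $u=\xi^2/(d\log2d)$ satisfies $n\P(M>u)\to0$. Write $M_v$ and $Z_v$ for the values of $M$ and $Z$ in row $v$. W.h.p.\ $M_v\le u$ for all $v$.

For the lower bound let $\la$ attain $\kappa$. Then
\[
\tau_{map}\ge\sum_v\min\{1,Z_v(\la)\}-\max_vM_v .
\]
The sum has mean $\kappa$ and variance at most $u\kappa+n\P(M>u)=o(1+\kappa)$. Now apply Chebyshev's inequality.

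For the upper bound put $B=ud/\xi=\xi/\log 2d$. Consider the randomised rules which pick a label $Y\le B\1$ from any row with $M\le u$, and which set $Y=0$ when $M>u$. Their vectors $n\E Y$ form a convex set.

Given $\la\in\Delta$, let $\tilde\la=(1-\xi)\la+\xi\1/d$, and pick the label that minimises $\tilde\la\cdot Y$. This is such a rule, since $\xi\|Y\|_1/d\le\tilde\la\cdot Y\le u$. It satisfies $(1-\xi)\la\cdot n\E Y\le\kappa$. By separation, for fixed $\e\in(0,1)$ a single rule has $n\E Y\le\kappa'\1$, where $\kappa'=\kappa/(1-\xi)+\e$.

Apply this rule independently to all rows. By Chernoff's bound, some coordinate of the total exceeds $(1+\e)\kappa'$ with probability at most $d\exp(-\e^3/3B)=o(1)$. W.h.p.\ the rule picks a label in every row, and discarding one of them gives the required mapping.
\end{proof}

\subsection{From a mapping to an arborescence}

We now prove Theorem \ref{thm:comp}. The constants depend only on $\eta$ and are chosen in this order: a large $h$, then a small $\delta$ and a large $L$, then $T$ from Lemma \ref{lem:cheap}, and finally $K$. Taking $K$ large makes $n$ large.

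Put $b_i=X^i(F)$ when this is positive. Otherwise let $b_i>0$ be less than half of every positive coordinate of every label. Since $Kd/n\le1$, it suffices to find $A$ with $X(A)\le(1+Kd/n)b$. Rescale as in \eqref{norm}. Our aim is then
\begin{equation}\label{aim}
X(A)\le X(F)+Kd\,\1 .
\end{equation}

Condition on the rows and on this selection, and assume the conclusions of Lemmas \ref{lem:cheap} and \ref{lem:exch}. The probability that $A$ exists does not change if the rows, with their selected labels, are permuted among the vertices other than $\rho$. We may therefore deal them to these vertices uniformly at random.

Let $f(v)$ be the head of the edge of $F$ at $v$. As $F$ is blind, $f$ is distributed as in Lemma \ref{lem:cyc} and is independent of the deal. Given $f$ and the deal, the unselected labels of each $v$ are assigned uniformly to the $n-2$ remaining heads, independently for different $v$. We expose $f$ first.

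\paragraph{The tasks.}
Define $h_1<\dots<h_J=n^{0.6}$ by $h_{i-1}=h_i^{2/3}$ and $h\le h_1<h^{3/2}$. Then $J=O(\log\log n)$. W.h.p.\ at most $\log n$ vertices have $f(v)=\rho$. By Lemma \ref{lem:cyc}, w.h.p.\ we can thus choose, for each $i$, a set $H_i$ of $\lceil\zeta n/\sqrt{h_i}\,\rceil$ vertices $v\neq\rho$ which lie on no cycle and have $f(v)\ne\rho$ and $h_i\le|D(v)|<2h_i$. Assume this and the conclusion of Lemma \ref{lem:cyc}(b).

A \emph{task} has a set $H$, a target $R$ and a size $\ell$. To perform it, we replace the edge of one vertex of $H$ by another edge from that vertex into $R$. The tasks, in order, are as follows.
\begin{enumerate}
\item For $i=1,\dots,J$ take $H=H_i$ and $\ell=h_i$, and call the chosen vertex $v_i$. The target is $\{\rho\}$ if $i=1$, and $D(v_{i-1})$ otherwise.
\item For each long cycle, $H$ is its vertex set, $\ell=|H|$ and $R=D(v_J)$.
\item For each short cycle, $H$ is its vertex set, $\ell=|H|$ and $R=R^*$.
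\end{enumerate}
For large $h$ the sets $H$ are disjoint and contain at most $n/3$ vertices in all. Every task except the very first satisfies
\begin{equation}\label{HR}
|R|\ge4,\qquad |H|\,|R|\ge\zeta n\,\ell^{0.05}.
\end{equation}

Performing all the tasks produces an arborescence. Indeed, a vertex of $D(v_i)$ follows its old path until it meets some $v_j$ with $j\le i$. It then moves to $D(v_{j-1})$, or to $\rho$ if $j=1$. By induction on $i$ it reaches $\rho$. A vertex of $R^*$ follows its old path to $\rho$, to some $v_j$, or to the changed vertex of a long cycle, so it reaches $\rho$ too. Every other vertex meets some $v_j$ or is led into $R^*$.

\paragraph{Which labels to ask for.}
Pair up the tasks of size at least $h^{2d}$ in any way determined by $f$, leaving one out if their number is odd. Call all unpaired tasks \emph{ordinary}, and let $p$ be their number. The very first task is ordinary.

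For a pair whose smaller size is $\ell$, put $k=\lfloor\ell^{1/(1000d)}\rfloor$. Then $k^d\le n^{1/1000}$, and $k\ge400$ for large $h$. Apply Lemma \ref{lem:BF} to the sets $\cV_k$ of Lemma \ref{lem:exch}, one for each pair. This assigns an arrow $Q\to Q'$ to every paired task. We ask that the task be performed at a row offering $(Q,Q')$, with the new label in $Q'$. The label then changes by at most $Q'-Q+\1/k$. So the paired tasks together add at most $64d+\sum_{\text{pairs}}4/k$ to each coordinate.

At each ordinary task we ask for a new label $y$ with $\la\cdot y\le T$, where $\la$ is supplied by Lemma \ref{lem:barrier}. If all these requests are met, then each coordinate of $X(A)-X(F)$ is at most
\begin{equation}\label{loss}
64d+8\sum_{\text{tasks}}\ell^{-1/(1000d)}+8T(d+p).
\end{equation}
This quantity depends only on $f$. By Lemma \ref{lem:cyc}(a), and since $h_i\ge2^i$, we have $\E p=O(d\log h)$ and
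\[
\E\sum_{\text{tasks}}\ell^{-1/(1000d)}\le\sum_{\ell\ge2}\ell^{-1-1/(1000d)}+\sum_{i\ge1}2^{-i/(1000d)}=O(d).
\]
By Markov's inequality, for large $K$ the quantity \eqref{loss} is at most $Kd$ with probability at least $1-\eta/4$.

\paragraph{The requests can be met.}
Consider a paired task of size $\ell$. Its arrow does not depend on the deal, and at least $nk^{-10d}\ge n\ell^{-0.01}$ rows offer it. The number of these rows dealt to $H$ is hypergeometric. By the Chernoff bound for sampling without replacement \cite{Hoe}, it is at least $|H|\ell^{-0.01}/2$ except with probability at most $\exp(-|H|\ell^{-0.01}/8)$.

Now condition on the deal and on the heads of all edges leaving vertices outside $H$. This determines $R$. In each offering row fix one suitable label. These labels lead into $R$ independently, each with probability at least $(|R|-2)/n\ge|R|/2n$. By \eqref{HR}, the probability that this task is the first to fail is at most
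\begin{equation}\label{fail}
2\exp(-\zeta\ell^{0.04}/8).
\end{equation}

For an ordinary task, condition only on the rows and heads in the sets of the earlier tasks. This determines $\la$ and $R$. Examine the vertices of $H$ one at a time. At least $n/2$ rows remain undealt at every step. So by Lemma \ref{lem:cheap}, with conditional probability at least $1-2\delta\ge1/2$, the next row has $L$ unselected labels with $\la\cdot y\le T$.

In the very first task each vertex therefore succeeds with conditional probability at least $L/2n$. That task fails with probability at most $\exp(-\zeta Lh^{-3/4}/2)$. In any other ordinary task each vertex succeeds with conditional probability at least $(1-2\delta)(|R|-2)/n$, so \eqref{fail} again bounds the probability of failure. For a short cycle this probability is also at most $3\delta$, because $|R^*|=n-o(n)$.

Use the bound $3\delta$ for cycles of length less than $h$, and average over $f$. By Lemma \ref{lem:cyc}(a), some task fails with probability at most
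\[
\sum_{i\ge2}2e^{-\zeta h_i^{0.04}/8}+\sum_{\ell\ge h}\frac2\ell\,e^{-\zeta\ell^{0.04}/8}+3\delta\log h+e^{-\zeta Lh^{-3/4}/2}.
\]
Choosing $h$, and then $\delta$ and $L$, makes this at most $\eta/4$. The events discarded earlier have probability $o(1)$, uniformly in $d$, $F$ and the distribution. So \eqref{aim} holds with probability at least $1-\eta$, and Theorem \ref{thm:comp} is proved. \qed

\medskip
Apply Theorem \ref{thm:comp} to a blind mapping that attains $\tau_{map}(b)$. For $d=o(n/\log n)$ we get $\tau_{map}\le\tau\le(1+o(1))\tau_{map}$ w.h.p. With Lemma \ref{lem:map}, this proves Theorem \ref{thm:iff}(a), including its extension to growing $d$.

\subsection{The cases of Theorem \ref{thm:powers}}

By Theorem \ref{thm:iff}(a), under the assumptions of Lemma \ref{lem:exp},
\begin{equation}\label{taug}
\tau(b)\to g(\theta,\beta)\quad\text{in probability.}
\end{equation}

\noindent{\bf Case 1.} Fix $t>0$ and put $w=n(t\,\Theta(0,\gamma)/q)^{s_0}=o(n)$. Then \eqref{taug} applies to $b=(w,c)$, with $\beta=(0,\gamma)$ and $\theta=t\,\Theta(0,\gamma)$. The limit is below $1$ if $t>1$ and above $1$ if $t<1$. So w.h.p.\ $W^*_{arb}\le w$ in the first case and $W^*_{arb}>w$ in the second. Let $t\to1$.

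\medskip
\noindent{\bf Case 2.} Here some $\gamma_i$ is $0$. We may assume that $\alpha>0$. Indeed, if $\alpha=0$, replace each $c_i$ by $\max\{c_i,un\}$, with $u$ chosen so that $q=\Theta(1,\gamma)/2$. Then $u\to0$, so $\gamma$ is unchanged, and the budgets have only grown.

For $\la=(\la_0,\la')\ge0$ let
\[
\psi(\la)=\int_0^\infty e^{-\alpha V(t;\la,(1,\gamma))}\dd t .
\]
This function is homogeneous of degree one. For fixed $x\in(0,1]$, \eqref{taug} and the substitution $y_0\mapsto xy_0$ show that $\tau(xn,c)$ tends in probability to
\[
G(x):=g\big(\alpha x^{a_0},(x,\gamma)\big)=\max_{\la\in\Delta}\frac{\psi(\la)}{x\la_0+1-\la_0}.
\]
The function $G$ is continuous and nonincreasing, and $G(x)\to\infty$ as $x\to0$ by Lemma \ref{lem:g}.

(i) Here $G(1)>1$. Every arborescence has weight at most $n$, so w.h.p.\ none meets the budgets.

(ii) Here $G(1)<1$. If $G(x)\ge1$, then the maximiser at $x$ has $\la_0>0$, and so $G(x')>G(x)$ for $x'<x$. Hence $G=1$ at exactly one point $x^*$, with $G>1$ to its left and $G<1$ to its right. The equation $G(x)=1$ is equivalent to $\alpha x^{a_0}=\Theta(x,\gamma)$, and the claim follows.

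(iii) Here $\max_\Delta\psi=G(1)=1$. We have $V>0$, and $V(t;\la,(1,\gamma))\ge V(t-\la_0;(0,\la'),(1,\gamma))$ for $t>\la_0$. For $\la\in\Delta$ with $\la_0>0$ this gives $\psi(\la)<\la_0+\psi(0,\la')\le1$. So the maximum is attained at some point $(0,\la')$.

Since $\psi(0,\la')>0$, the function $\alpha V(t;(0,\la'),(1,\gamma))$ is finite and continuous in $t$. Let $S_1<S_2<\cdots$ be a Poisson process with this mean function. Give its points independent marks $W_j$ distributed as $U^{s_0}$. By bounded convergence, as $\e\to0$,
\[
\frac{\psi(\e,\la')-1}{\e}=\E\,\frac{\min_j(S_j+\e W_j)-S_1}{\e}\to\E W_1=\frac1{1+s_0}.
\]
As $G(x)\ge\psi(\e,\la')/(1+\e x)$, we get $G(x)>1$ for all $x<1/(1+s_0)$. This is the lower bound.

If the problem is feasible, choose a feasible arborescence by looking only at the costs. Its weight is a sum of $n-1$ independent copies of $U^{s_0}$, which gives the upper bound. \qed

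\section{More general weights and costs}

\subsection{Proof of Theorem \ref{thm:iff}(b)}

Suppose that \eqref{small2} fails. Then for some $\delta>0$, $n\P(M>\delta)$ is bounded away from $0$ along a subsequence. Fix an integer $j>td/\delta$. The number of rows with $M_v>\delta$ is binomial, so along the subsequence it exceeds $j$ with probability bounded away from $0$. On this event every arborescence uses labels from at least $j$ such rows. Then $\sum_iX^i(A)/b_i\ge j\delta$ for all $A$, and so $\tau(b)>t$. \qed

\subsection{Proof of Theorem \ref{thm:dep}}

Let $\bar\kappa(b)=\max_{\la\in\Delta}n\E Z(\la)$, which is positive and finite. Then
\begin{equation}\label{kbar}
\bar\kappa(b)\le1\quad\Longleftrightarrow\quad n\,\E\min_j\la\cdot X_j\le\la\cdot b\ \text{ for all }\la\in[0,\infty)^d .
\end{equation}
By continuity and scaling it is enough to check $\la_0=1$. So $\bar\kappa(w,c)\le1$ if and only if $\Phi_n(c)\le w$.

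We claim that $\tau(b)/\bar\kappa(b)\to1$ in probability for every sequence $b$. Scale $b$ so that $\bar\kappa(b)=1$. Choose $B$ with $\P(X^i\le t)\le Bt$ for all $i$ and $t\ge 0$. By \eqref{kbar},
\[
b_i\ge n\,\E\min_jX_j^i\ge n\int_0^{1/B}(1-Bt)^{n-1}\dd t=1/B .
\]
Passing to a subsequence, assume that $b_i$ is bounded for $i\in I$ and tends to infinity for $i\notin I$. By \eqref{kbar}, $n\E\min_j\sum_{i\in I}X^i_j=O(1)$. Hence, for each $\delta>0$, the event that $X^i\le\delta/B$ for all $i\in I$ has positive probability. So $\liminf\P(X\le\delta b)>0$, and \eqref{small} holds. Furthermore
\[
0\le\bar\kappa(b)-\kappa(b)\le n\,\E[M;\,M>1]\le nB\,\E\|X\|_1\,\big(1-\P(X\le b)\big)^{n-2}\to0 .
\]
The claim now follows from Theorem \ref{thm:iff}(a).

If $w=\Phi_n((1-\e)c)$ is finite, then w.h.p.\ $\tau(w,(1-\e)c)\le1+\e$. This gives the upper bound.

For the lower bound take $w=(1-\e^2)\Phi_n((1+\e)c)$ if this is finite, and $w=n^3$ otherwise. Then $\bar\kappa(w,(1+\e)c)>1$, so w.h.p.\ $\tau(w,(1+\e)c)>1/(1+\e)$. That is, $W^*_{arb}(c)>w/(1+\e)$. In the first case this is the required bound. In the second it implies infeasibility, since w.h.p.\ all the edges together weigh $o(n^3)$. \qed

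\subsection{Two examples}\label{sec:ex}

\paragraph{The order $d/n$ in \eqref{comp} is best possible.}
Let $d\le n/(3\log n)$. Let $X=0$ with probability $1/n$, and otherwise let $X$ be a uniformly random standard basis vector. W.h.p.\ every row contains every basis vector, and the number $N_0$ of rows without a zero label is positive. There is then a blind mapping $F$ with only $N_0-1$ nonzero labels, spread evenly so that $X(F)\le(2n/d)\1$.

Count the pairs $\{u,v\}$ for which the only zero edges leaving $u$ or $v$ are $(u,v)$ and $(v,u)$. The count has mean tending to $e^{-2}/2$ and bounded second moment. So such a pair exists with probability bounded away from $0$. In that case there are $N_0+1$ disjoint vertex sets which no zero edge leaves, and every arborescence has at least $N_0$ nonzero labels. Some coordinate of $X(A)$ then exceeds that of $X(F)$ by at least $1$. Thus no factor below $1+d/(2n)$ suffices when $\eta$ is small.

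\paragraph{The bound $O(t)$ in Theorem \ref{thm:dep} cannot be weakened to $O(t^{1/s})$ for any $s>1$.}
Take $r=0$. Let $n_j$ grow rapidly, and put $p_j=(\log n_j)/n_j$ and $t_j=p_j^s$. Let $W$ take the values $1,t_1,t_2,\dots$, with $\P(W\le t_j)=p_j$. Then $\P(W\le t)\le t^{1/s}$, and we can arrange that $n_jt_j=o(t_{j-1})$.

For $n=n_j$, the number of rows with no weight at most $t_j$ is asymptotically Poisson with mean $1$. If it is at least $2$, then $W^*_{arb}\ge t_{j-1}$. Otherwise $W^*_{map}\le nt_j$, and w.h.p.\ $W^*_{arb}\le2W^*_{map}$ by Theorem \ref{thm:comp}. So $W^*_{arb}$ has no deterministic asymptotic value.

\section{Conclusion}

For a fixed number of constraints, Theorem \ref{thm:iff} decides for every distribution whether the optimum obeys a law of large numbers, and identifies the limit. Theorem \ref{thm:powers} evaluates it for independent powers of uniform variables and all budgets. Theorem \ref{thm:comp} gives the exact worst-case order of the loss in passing from a blind mapping to an arborescence.

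Two questions about growing $d$ remain. The restriction $n\ge Kd\log n$ is needed only for Lemma \ref{lem:cheap}, and we do not know whether $n\ge Kd$ is enough. Also, for growing $d$ we have only a sufficient condition for the law of large numbers.

\end{document}
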